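\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathcal{R}}
\begin{document}
\title[Forcing a pseudo-random minor]{Pseudo-random graphs can be easier\\ to force as minors than random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least average degree that forces a random graph with $t$ vertices and average degree $d$ as a minor is $(\lambda+o(1))\,t\sqrt{\ln d}$, where $\lambda=0.63817\dots$. We show that optimal eigenvalue bounds do not imply this formula. For every large $d$ there are $d$-regular graphs whose non-trivial eigenvalues are $O(\sqrt d)$ and whose threshold is $(\lambda/\sqrt2+o(1))\,t\sqrt{\ln d}$. We also determine the least threshold of any $d$-regular graph with $t$ vertices, up to $o(t\sqrt{\ln d})$. Consequently, all such graphs satisfy the formula for random graphs exactly when $d$ grows faster than every power of $\ln t$.
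\end{abstract}

\maketitle

\section{Introduction}

A theorem of Mader \cite{Mader} says that a large enough average degree forces any fixed graph $H$ as a minor. How large must it be? Write $f(H)$ for the infimum of the numbers $M$ such that $H$ is a minor of every graph with average degree at least $M$. Asymptotic answers are known for complete graphs \cite{Kostochka,T84,T01}, polynomially dense graphs \cite{MT}, random sparse graphs \cite{NRTW,TW,Wales}, and many graphs with small separators \cite{HKL,HNW}.

Outside the last of these cases, the answers involve the constant
\[
\lambda:=\max_{x>0}\frac{1-e^{-x}}{\sqrt x}=0.63817\ldots.
\]
Thomason \cite{T01} proved that $f(K_t)=(\lambda+o(1))\,t\sqrt{\ln t}$. Myers and Thomason showed that, among dense regular graphs, only the order and the degree matter.

\begin{thm}[\cite{MT}]\label{MT}
Fix $\tau\in(0,1)$. Every $d$-regular graph $H$ with $t$ vertices and $d\geq t^\tau$ satisfies
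\[
f(H)=(\lambda+o(1))\,t\sqrt{\ln d}.
\]
\end{thm}

Norin, Reed, Thomason and Wood proved the same lower bound for random graphs of any large average degree. Let $\mathcal G(t,m)$ be the uniform distribution on graphs with vertex set $\{1,\dots,t\}$ and $m$ edges.

\begin{thm}[\cite{NRTW}]\label{NRTW}
For all $\eps,c\in(0,1)$ there exists $d_0$ such that, for all integers $d\geq d_0$ and $t\geq d+1$, a graph $H\in\mathcal G(t,td/2)$ satisfies $f(H)\geq(1-\eps)\lambda\,t\sqrt{\ln d}$ with probability greater than $1-c^t$.
\end{thm}

Thomason and Wales, improving on Reed and Wood \cite{RW}, showed that no graph is asymptotically harder to force.

\begin{thm}[\cite{TW}]\label{TW}
Every graph $H$ with $t$ vertices and average degree $d$ satisfies $f(H)\leq(\lambda+o(1))\,t\sqrt{\ln d}$ as $d\to\infty$.
\end{thm}

Which graphs attain this maximum? Regularity alone does not suffice, since hypercubes have $f(H)=O(t)$ \cite{HNW}. Hypercubes are poor expanders, however, and one might expect every sufficiently pseudo-random graph to behave like a random one. The standard measure of pseudo-randomness for a $d$-regular graph is the size of its \emph{non-trivial eigenvalues}, those of the adjacency matrix on the space orthogonal to the all-ones vector. For $d\leq t/2$, a bound of $O(\sqrt d)$ is best possible. Our main result shows that even this bound does not suffice.

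\begin{thm}\label{main}
For every $\eps>0$ there exists $d_0$ such that, for all integers $d\geq d_0$ and $k$ with $d^\eps\leq k\leq\sqrt d$, there are infinitely many $d$-regular graphs $H$ whose non-trivial eigenvalues have absolute value at most $60d/k$ and which satisfy
\[
(\lambda-\eps)\,t\sqrt{\ln k}\leq f(H)\leq(\lambda+\eps)\,t\sqrt{\ln k},\qquad\text{where }t=|V(H)|.
\]
\end{thm}

For $k=\lfloor\sqrt d\rfloor$, the non-trivial eigenvalues are $O(\sqrt d)$, while $f(H)$ is smaller than for a random graph of the same degree by a factor $\sqrt2+o(1)$.

Our second result finds how small $f(H)$ can be when only regularity is assumed. A graph with $t$ vertices is \emph{$(\alpha,K)$-local} if it has vertex subsets $U_1,\dots,U_r$, each of size at most $t^{1-\alpha}$ and of total size at most $Kt$, such that every edge lies within some $U_i$. Graphs whose components have at most $t^{1-\alpha}$ vertices are $(\alpha,1)$-local. Cartesian products of two graphs with at least $t^\alpha$ vertices each are $(\alpha,2)$-local.

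\begin{thm}\label{regular}
For all $\eps,\alpha\in(0,1)$ and $K\geq1$ there exists $d_0$ such that the following holds. Let $H$ be a $d$-regular graph with $t$ vertices, where $d\geq d_0$, and let $k:=\max\{1,d/\ln t\}$. Then
\[
f(H)\geq\lambda\,t\sqrt{\ln k}-\eps\,t\sqrt{\ln d}.
\]
If $H$ is $(\alpha,K)$-local, then also $f(H)\leq\lambda\,t\sqrt{\ln k}+\eps\,t\sqrt{\ln d}$.
\end{thm}

\begin{cor}\label{minimum}
Let $t\geq d+1$ with $td$ even, and let $k:=\max\{1,d/\ln t\}$. As $d\to\infty$, the minimum of $f(H)$ over all $d$-regular graphs with $t$ vertices is
\[
\lambda\,t\sqrt{\ln k}+o(t\sqrt{\ln d}).
\]
\end{cor}

For $d\sim(\ln t)^a$ with $a\geq1$, this minimum is $(\lambda\sqrt{1-1/a}+o(1))\,t\sqrt{\ln d}$. Thus the conclusion of Theorem~\ref{MT} holds for all $d$-regular graphs if and only if $\ln d/\ln\ln t\to\infty$. The closest earlier work is by Hendrey, Norin and Wood \cite[Section~9]{HNW}. They found the transition at logarithmic degree, and gave upper and lower bounds just above it without optimising constants. Theorem~\ref{regular} gives the sharp constant. Its lower bound uses the first moment argument of \cite{BCE,MT}, and its upper bound, like theirs, uses bipartite subgraphs of dense graphs.

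The difficulty in Theorem~\ref{main} is that a single graph $H$ must be a minor of every host of the given average degree. Using tools from \cite{TW}, we reduce to hosts in which all but about a $1/k$ fraction of the pairs are adjacent. The regularity lemma describes each such host by one of finitely many reduced graphs. We then build almost all of $H$ so that it maps evenly to all of these reduced graphs at once. The construction is a tensor product over the reduced graphs, so its eigenvalue bound does not depend on how many there are. Hiding a structure without disturbing the spectrum is an idea familiar from quiet planting \cite{KZ,BBKMW}. The embedding step adapts the random greedy proof of the blow-up lemma \cite{KSS}.

\section{The Proofs}

The \emph{density} of a graph with $n$ vertices and $m$ edges is $m/\binom n2$. Pairwise disjoint sets $(Y_v:v\in V(H))$ of vertices of $G$ \emph{realise} an edge $uv$ of $H$ if $G$ has an edge between $Y_u$ and $Y_v$. The sets need not be connected.

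We begin with three lemmas taken from the work of Thomason and Wales.

\begin{lem}\label{reduce}
For every $\eps\in(0,\frac12)$ there exist $\gamma\in(0,1)$ and $d_0$ such that the following holds. Let $H$ have $t$ vertices and average degree $d\geq d_0$, and let $M\geq\eps t\sqrt{\ln d}$. Every graph with average degree at least $M$ and no $H$ minor has a minor $G$ with average degree at least $(1-\eps)M$ and connectivity at least $\gamma|V(G)|$.
\end{lem}

\begin{proof}
Let $m:=M/2$. Take a minor $G$ that is minor-minimal subject to $n:=|V(G)|\geq m$ and $|E(G)|>mn-\eps m^2$. By \cite[Lemma~1.5]{TW}, $G$ has at most $mn$ edges and connectivity greater than $\eps m$, and each of its edges is in more than $m-1$ triangles. By \cite[Theorem~1.7]{TW}, there is a constant $D=D(\eps)\geq1$ such that a graph with these properties has an $H$ minor whenever $d>D$, $\eps m\geq Dt$ and $n\geq Dm$. The first two conditions hold for large $d$, so $n<Dm$. The lemma follows with $\gamma:=\eps/D$.
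\end{proof}

\begin{lem}[{\cite[Theorems~2.7 and~2.8]{TW}}]\label{connect}
For every $\delta\in(0,\frac12)$ there exists $D$ such that the following holds. Let $H$ have $t$ vertices, and let $G$ have $n\geq Dt$ vertices and connectivity at least $2\delta n$. Then $G$ has a set $Z$ of at most $\delta n$ vertices with this property: if some pairwise disjoint non-empty subsets of $V(G)\setminus Z$ realise every edge of $H$, then $H$ is a minor of $G$.
\end{lem}

In the notation of \cite{TW}, take $\eta=\delta/5$ and let $Z$ consist of the roots, the connector and the projector.

\begin{lem}[{\cite[Lemma~2.2]{TW}}]\label{partition}
Let $G$ have density at least $p$, let $\ell\geq2$ be an integer, and suppose that $s:=\lfloor|V(G)|/\ell\rfloor\geq2$. Let $\omega>1$ and $0<\zeta<p$. Then $V(G)$ has a partition into at least $s-\frac{2s}{\omega\zeta}$ parts such that at most
\[
2s^2(6\omega)^\ell\Big(\frac{1-p}{1-\zeta}\Big)^{(1-\zeta)\ell(\ell-1)}
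\]
pairs of parts have no edge between them.
\end{lem}

A local graph of logarithmic average degree can be realised with only linearly many vertices.

\begin{lem}\label{local}
For all $\alpha,\gamma\in(0,1)$ and $K\geq1$ there exists $C$ such that the following holds for all $t\geq C$. Let $F$ be an $(\alpha,K)$-local graph with $t$ vertices and at most $t\ln t$ edges. Let $S$ be a graph with at least $Ct$ vertices and density at least $\gamma$. Then some pairwise disjoint, possibly empty, subsets of $V(S)$ realise every edge of $F$.
\end{lem}

\begin{proof}
Let $c:=\alpha^2/(8\ln(3/\gamma))$ and $\Delta:=\lfloor c\ln t\rfloor$. Let $U_1,\dots,U_r$ be non-empty sets witnessing that $F$ is local. Assign each edge of $F$ to one set $U_i$ containing it and to one of its ends. Let $m_i$ be the number of edges assigned to $U_i$. These edges split into at most $|U_i|+m_i/\Delta$ stars with at most $\Delta$ edges each, where each star is centred at the end to which its edges are assigned. Divide these stars into at most $2+m_i/(\Delta|U_i|)$ batches of at most $|U_i|$ stars.

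For each batch, form a bipartite graph between a new copy of $U_i$ and the stars in the batch, joining each star to its leaves. These bipartite graphs have at most $4Kt+2t\ln t/\Delta\leq C_1t$ vertices in total, where $C_1:=4K+4/c$. It suffices to find disjoint copies of them in $S$. We may then let $Y_v$ consist of the images of the copies of $v$ and of the stars centred at $v$.

Embed the bipartite graphs one at a time. If $C\geq8C_1/\gamma$, the unused vertices of $S$ always number at least $t$ and induce density at least $\gamma/2$. By averaging, some $t$ of them induce a graph $S'$ with average degree at least $\gamma t/3$. Let $a:=\lceil t^{1-\alpha}\rceil$ and $h:=\lceil2\Delta/\alpha\rceil$. For large $t$,
\[
t\Big(\frac\gamma3\Big)^h-\binom t\Delta\Big(\frac{2a}t\Big)^h\geq t^{1-\alpha/2}-1\geq a.
\]
By dependent random choice \cite[Lemma~2.1]{FS}, this inequality implies that $S'$ has a set $U$ of $a\geq\Delta$ vertices in which every $\Delta$ vertices have at least $2a$ common neighbours. Embed the copy of $U_i$ in $U$. The bipartite graph has at most $2a$ vertices, so its stars can now be embedded greedily.
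\end{proof}

Both upper bounds come from the following lemma, which replaces the search for a minor by the search for an approximate subgraph.

\begin{lem}\label{transfer}
For all $\eps\in(0,\frac14)$, $\alpha\in(0,1)$ and $K\geq1$ there exists $d_0$ such that the following holds. Let $H$ have $t$ vertices and average degree $d\geq d_0$, and let $k\geq d^\eps$. Suppose that for every graph $B$ with $\lceil(1+\frac\eps5)t\rceil$ vertices and density at least $1-\frac1k$, there is an injection $V(H)\to V(B)$ under which the edges not mapped to edges of $B$ form an $(\alpha,K)$-local graph on $V(H)$ with at most $t\ln t$ edges. Then
\[
f(H)\leq(\lambda+\eps)\,t\sqrt{\ln k}.
\]
\end{lem}

\begin{proof}
Let $M:=(\lambda+\eps)t\sqrt{\ln k}$, so that $M\geq\eps t\sqrt{\ln d}$. Suppose that some graph with average degree at least $M$ has no $H$ minor. By Lemma~\ref{reduce} with $\eps/10$ in place of $\eps$, it has a minor $G$ with $n$ vertices, average degree $a\geq(1-\frac\eps{10})M$ and connectivity at least $\gamma n$, where $\gamma=\gamma(\eps)$. In particular, $a\geq\gamma n$ and $n/t\to\infty$ as $d\to\infty$.

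Let $\delta:=\eps\gamma/100$, and let $Z$ be given by Lemma~\ref{connect}. The graph $G-Z$ has density at least $\gamma/2$, so it has an induced subgraph $S$ with $\lfloor\delta n\rfloor$ vertices and density at least $\gamma/2$. Let $G':=G-Z-V(S)$ have $n'$ vertices and average degree $a'$. Then
\[
a'\geq a-4\delta n\geq\big(1-\tfrac\eps{25}\big)a\geq\big(\lambda+\tfrac\eps2\big)t\sqrt{\ln k}.
\]
Let $p:=\min\{a'/n',0.95\}$ and $x:=-\ln(1-p)$. Then $G'$ has density at least $p\geq\gamma/2$, and $\gamma/2\leq x\leq3$. If $p<0.95$, then $a'/n'=p\leq\lambda\sqrt x$ by the definition of $\lambda$. If $p=0.95$, then $a'/n'<1<\lambda\sqrt x$. In both cases,
\[
n'\geq\frac{a'}{\lambda\sqrt x}\geq\big(1+\tfrac\eps2\big)t\sqrt{\frac{\ln k}x}.
\]

Choose $\zeta\in(0,\gamma/2)$, depending only on $\eps$, so small that
\[
\Big(\frac{1-p}{1-\zeta}\Big)^{1-\zeta}\leq e^{-x/(1+\eps/8)}.
\]
Apply Lemma~\ref{partition} to $G'$ with $\omega:=100/(\eps\zeta)$ and $\ell:=\lceil(1+\frac\eps8)\sqrt{(\ln k)/x}\,\rceil$. For large $d$ we have $s\geq(1+\frac\eps4)t$, so there are at least $(1-\frac\eps{50})s\geq(1+\frac\eps5)t$ parts. Since $\ell=O(\sqrt{\ln k})$, at most $s^2k^{-1-\eps/8+o(1)}$ pairs of parts have no edge between them. For large $d$, this is at most a $1/k$ fraction of all pairs. By averaging, some $\lceil(1+\frac\eps5)t\rceil$ parts form a graph $B$ of density at least $1-\frac1k$, where two parts are adjacent if $G$ has an edge between them.

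Take the injection provided by the hypothesis, and let $X_v$ be the part assigned to $v$. By Lemma~\ref{local}, the edges of $H$ not realised by $(X_v)$ are realised by disjoint subsets $(Y_v)$ of $V(S)$. The sets $X_v\cup Y_v$ are disjoint and non-empty, avoid $Z$, and realise every edge of $H$. So $H$ is a minor of $G$, a contradiction.
\end{proof}

We now give a condition on $H$ that provides such injections. Let $\RR(\eta,r_0)$ be the set of graphs $R$, up to isomorphism, with at most $r_0$ vertices and minimum degree at least $(1-\eta)|V(R)|$. A map $V(H)\to V(R)$ is \emph{balanced} if all vertices of $R$ have preimages of the same size.

\begin{lem}\label{embed}
For all $\sigma,\eta\in(0,1)$ and $\Delta\geq1$ there exist $r_0\geq\lceil1/\eta\rceil$ and $t_0$ such that the following holds. Let $H$ have $t\geq t_0$ vertices and maximum degree at most $\Delta$. Suppose that for each $R\in\RR(\eta,r_0)$, some balanced map $V(H)\to V(R)$ takes all but at most $m$ edges to edges. Let $B$ have $N=\lceil(1+\sigma)t\rceil$ vertices and density at least $1-\sigma\eta/100$. Then some injection $V(H)\to V(B)$ takes all but at most $m+t$ edges to edges.
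\end{lem}

\begin{proof}
Let $\mu:=4^{-\Delta}\sigma/4$ and $\beta:=1/(3\Delta)$. Choose $\xi>0$ so that
\[
\xi\leq\sigma\eta/200\qquad\text{and}\qquad(\Delta\xi/\mu)^{\beta/\Delta^2}\leq\tfrac18.
\]
By the regularity lemma \cite{Sz}, there is a constant $r_0=r_0(\xi)$ such that $B$ has disjoint vertex sets $V_1,\dots,V_r$ with the following properties. They have a common size $L$ and cover at least $(1-\xi)N$ vertices, $1/\xi\leq r\leq r_0$, and all but at most $\xi r^2$ of the pairs $(V_i,V_j)$ are $\xi$-regular.

Join $i$ and $j$ if $(V_i,V_j)$ is $\xi$-regular with density at least $\frac12$. At most $\sigma\eta r^2/50$ pairs have density less than $\frac12$, so the resulting graph has at most $\sigma\eta r^2/40$ non-edges. Delete its vertices with more than $\eta r/4$ non-neighbours, of which there are at most $\sigma r/5$. The remaining graph $R$ is in $\RR(\eta,r_0)$. Let $\phi:V(H)\to V(R)$ be the given balanced map. For each $i\in V(R)$,
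\begin{equation}\label{room}
|\phi^{-1}(i)|\leq\frac L{(1+\sigma)(1-\sigma/5)(1-\xi)}\leq\big(1-\tfrac\sigma4\big)L.
\end{equation}
Discard the at most $m$ edges of $H$ that $\phi$ does not take to edges.

Process the vertices of $H$ in a fixed order. For an unprocessed vertex $v$, let $C(v)$ be the set of vertices in $V_{\phi(v)}$ adjacent to the images of all currently embedded neighbours of $v$. When $v$ is processed, if $C(v)$ has at least $\mu L$ unused vertices, embed $v$ at one of them chosen uniformly at random. Otherwise \emph{skip} $v$.

Fix $i\in V(R)$ and $W\subseteq V_i$ with $|W|\geq\sigma L/4$. A vertex $v\in\phi^{-1}(i)$ is \emph{$W$-spoiled} by a neighbour $u$ that precedes it if $|C(v)\cap W|\geq\mu L$ just before $u$ is embedded, and embedding $u$ leaves less than a quarter of $C(v)\cap W$. If $v$ is not $W$-spoiled by any neighbour, then $|C(v)\cap W|\geq4^{-\Delta}|W|\geq\mu L$ when $v$ is processed.

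\begin{claim}\label{spoil}
With positive probability, for all such $i$ and $W$, fewer than $\beta L$ vertices are $W$-spoiled.
\end{claim}

\begin{proof}
Since $\xi<\mu$ and $(V_{\phi(u)},V_i)$ is $\xi$-regular with density at least $\frac12$, at most $\xi L$ choices for the image of $u$ spoil $v$. So, given the earlier steps, $u$ spoils $v$ with probability at most $\xi/\mu$.

Among any $\beta L$ or more spoiled vertices, some $j:=\lceil\beta L/\Delta^2\rceil$ have pairwise disjoint neighbourhoods, and these are spoiled at distinct steps. There are at most $2^L$ choices for these vertices and at most $\Delta^j$ choices for the neighbours that spoil them. Summing also over $i$ and $W$, the claim fails with probability at most
\[
r\,4^L(\Delta\xi/\mu)^j\leq r_0\,2^{-L},
\]
which is less than $1$ for large $t$.
\end{proof}

Fix an outcome as in Claim~\ref{spoil}. For $i\in V(R)$, let $W$ be the set of vertices of $V_i$ that are never used. By \eqref{room}, $|W|\geq\sigma L/4$. Every skipped vertex in $\phi^{-1}(i)$ is $W$-spoiled. Hence at most $\beta Lr\leq3\beta t=t/\Delta$ vertices are skipped in total, and they meet at most $t$ edges. Place the skipped vertices on arbitrary unused vertices of $B$.
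\end{proof}

The construction needs two facts about matrices. Let $\|\cdot\|$ be the spectral norm, and let $J$ be an all-ones matrix.

\begin{lem}\label{kernel}
Let $0<\eta\leq\frac1{12}$, and let $R$ be a graph with $r$ vertices and minimum degree at least $(1-\eta)r$. There is a symmetric non-negative matrix $P_R$, indexed by $V(R)$ and supported on the edges of $R$, with all row sums equal to $1$ and $\|P_R-J/r\|\leq5\eta$.
\end{lem}

\begin{proof}
Let $A$ be the adjacency matrix of $R$, and let $c_i:=r-\deg(i)\leq\eta r$. We seek $P_R$ in the form $P_R(i,j)=A_{ij}(1+x_i+x_j)/r$. Its row sums equal $1$ exactly when
\[
(rI+J)x=c+Ex,\qquad\text{where }E:=\operatorname{diag}(c)+J-A.
\]
As operators on $\ell_\infty$, the matrix $E$ has norm at most $2\eta r$, and $(rI+J)^{-1}=\frac1r(I-\frac J{2r})$ has norm at most $\frac3{2r}$. So $x\mapsto(rI+J)^{-1}(c+Ex)$ is a contraction with ratio at most $3\eta$. Its fixed point satisfies $\|x\|_\infty\leq\frac{3\eta/2}{1-3\eta}\leq2\eta$. Hence $P_R$ is non-negative. The symmetric matrix $P_R-J/r$ has absolute row sums at most $\eta+4\eta$, which bounds its spectral norm.
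\end{proof}

The second fact is a strengthening by Kyng, Luh and Song of the Kadison--Singer theorem of Marcus, Spielman and Srivastava \cite{MSS}.

\begin{lem}[{\cite[Theorem~1.4]{KLS}}]\label{KLS}
Let $\xi_1,\dots,\xi_m$ be independent real random variables with finite support, and let $u_1,\dots,u_m\in\mathbb R^n$. There are values $z_i$ in the support of $\xi_i$ such that
\[
\Big\|\sum_i(z_i-\mathbb E\xi_i)\,u_iu_i^{T}\Big\|\leq4\Big\|\sum_i\operatorname{Var}(\xi_i)\,(u_iu_i^{T})^2\Big\|^{1/2}.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\eps<\frac14$, and it suffices to prove the bounds on $f(H)$ with $2\eps$ in place of $\eps$. Let $d$, and hence $k$, be large in terms of $\eps$. Let $r_0$ be given by Lemma~\ref{embed} with $\sigma:=\eps/5$, $\eta:=1/k$ and $\Delta:=d$. The family $\RR:=\RR(\eta,r_0)$ is finite, and it contains $K_k$. Using Lemma~\ref{kernel}, define
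\[
\Omega:=\prod_{R\in\RR}V(R)\qquad\text{and}\qquad P:=\bigotimes_{R\in\RR}P_R.
\]
The matrix $P$ is symmetric and non-negative, with zero diagonal and row sums $1$. Its eigenvalues are products of eigenvalues of the factors, so $\|P-J/|\Omega|\|\leq5/k$.

Let $t$ be any sufficiently large multiple of $2d|\Omega|$. Let $V:=\{1,\dots,t\}$, and let $\pi:V\to\Omega$ have fibres of equal size. For $R\in\RR$, let $\phi_R:V\to V(R)$ be $\pi$ followed by the projection onto $V(R)$. Each $\phi_R$ is balanced. We build $H$ on $V$ as the union of a graph $H_1$ that maps to every $R$, a random graph $Q$ that gives the lower bound, and two graphs that correct the degrees.

\begin{claim}\label{planted}
There is a graph $H_1$ on $V$ such that:
\begin{itemize}
\item every $\phi_R$ takes all edges of $H_1$ to edges;
\item all degrees of $H_1$ lie between $d-36\sqrt d$ and $d-4\sqrt d$;
\item the adjacency matrix $A_1$ of $H_1$ satisfies $\|A_1y\|\leq(5d/k+16\sqrt d)\|y\|$ for every $y$ orthogonal to the all-ones vector.
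\end{itemize}
\end{claim}

\begin{proof}
Let $d_1:=d-20\sqrt d$ and $p_{vw}:=d_1|\Omega|P(\pi(v),\pi(w))/t\leq1$. The matrix $A_0:=(p_{vw})$ has row sums $d_1$, and
\[
\|A_0-d_1J/t\|=d_1\|P-J/|\Omega|\|\leq5d/k.
\]
For each pair $v<w$, let $\xi_{vw}$ be a Bernoulli variable with mean $p_{vw}$. Let
\[
u_{vw}:=(e_v+e_w,\;e_v-e_w)\in\mathbb R^{2t},
\]
where $e_1,\dots,e_t$ is the standard basis. Then $(u_{vw}u_{vw}^T)^2=4u_{vw}u_{vw}^T$. For $a,b\in\mathbb R^t$,
\[
\sum_{v<w}p_{vw}(a_v+a_w+b_v-b_w)^2\leq4\sum_{v<w}p_{vw}(a_v^2+a_w^2+b_v^2+b_w^2)=4d_1(\|a\|^2+\|b\|^2).
\]
So Lemma~\ref{KLS} gives values $z_{vw}\in\{0,1\}$ such that $\sum(z_{vw}-p_{vw})u_{vw}u_{vw}^T$ has norm at most $16\sqrt d$.

Let $H_1$ consist of the pairs with $z_{vw}=1$. These pairs have $p_{vw}>0$, so every $\phi_R$ takes them to edges. Let $D_1$ be the diagonal matrix of degrees of $H_1$. The two diagonal blocks of the above sum are $(D_1-d_1I)\pm(A_1-A_0)$. Taking half their sum and half their difference shows that $D_1-d_1I$ and $A_1-A_0$ both have norm at most $16\sqrt d$. The remaining two properties follow.
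\end{proof}

\begin{claim}\label{random}
There is a graph $Q$ on $V$ with maximum degree at most $3k$ and $f(Q)\geq(1-\eps)\lambda t\sqrt{\ln k}$, such that each $\phi_R$ takes all but at most $3t$ edges of $Q$ to edges.
\end{claim}

\begin{proof}
Choose $Q\in\mathcal G(t,m)$, where $m:=tk/2$. By Theorem~\ref{NRTW}, the bound on $f(Q)$ fails with probability less than $10^{-t}$. For each $R$, at most a $1/k$ fraction of the pairs in $V$ are not taken to edges by $\phi_R$. The probability that $Q$ contains $3t$ such pairs is at most
\[
\binom m{3t}k^{-3t}\leq(e/6)^{3t}<10^{-t}.
\]

For the degree bound, consider the binomial random graph on $V$ with edge probability $2k/(t-1)$. By Chernoff's bound and Harris's inequality, it has maximum degree at most $3k$ with probability at least $0.9^t$. It has fewer than $m$ edges with probability at most $e^{-tk/8}\leq0.9^t/2$. Conditioned on there being at least $m$ edges, a random choice of $m$ of them has distribution $\mathcal G(t,m)$. Hence $Q$ has maximum degree at most $3k$ with probability at least $0.9^t/2$. For large $t$, this exceeds $(|\RR|+1)10^{-t}$.
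\end{proof}

\begin{claim}\label{degrees}
There are graphs $F_1$ and $F_2$ on $V$ such that $H:=H_1\cup Q\cup F_1\cup F_2$ is $d$-regular, $F_1$ has at most $t$ edges, and each component of $F_2$ has at most $d$ vertices.
\end{claim}

\begin{proof}
The \emph{deficiency} of a vertex is $d$ minus its current degree. Since $k\leq\sqrt d$, all deficiencies in $H_1\cup Q$ lie between $\sqrt d$ and $36\sqrt d$. Since $t$ is even, an even number of them are odd. By Dirac's theorem, the complement of $H_1\cup Q$ has a Hamilton path. List the vertices of odd deficiency as $v_1,\dots,v_{2j}$ in their order along this path, and let $F_1$ be the union of the subpaths from $v_{2i-1}$ to $v_{2i}$. After adding $F_1$, all deficiencies are even and lie between $a:=\sqrt d/2$ and $b:=\lfloor36\sqrt d\rfloor$.

By the Hajnal--Szemer\'edi theorem \cite{HS}, $V$ splits into sets of size $d$ that are independent in $H_1\cup Q\cup F_1$. On each of these sets, the deficiencies satisfy the Erd\H os--Gallai conditions. Indeed, the $j$ largest of them sum to at most $jb$. If $j>b$, then $jb\leq j(j-1)$. If $j\leq b$, then for large $d$,
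\[
(d-j)\min\{j,a\}\geq(d-b)ja/b\geq jb.
\]
So each set carries a graph whose degrees are the deficiencies. Let $F_2$ be the union of these graphs.
\end{proof}

The graph $H-E(H_1)$ has maximum degree at most $36\sqrt d$. By Claim~\ref{planted}, every non-trivial eigenvalue of $H$ therefore has absolute value at most
\[
5d/k+52\sqrt d\leq57d/k.
\]
Since $Q\subseteq H$, we have $f(H)\geq f(Q)\geq(\lambda-\eps)t\sqrt{\ln k}$.

For the upper bound, let $B$ be any graph with $\lceil(1+\sigma)t\rceil$ vertices and density at least $1-k^{-1-\eps}$. For large $k$, this density is at least $1-\sigma\eta/100$. Lemma~\ref{embed}, applied to $H_1\cup Q$, gives an injection $V\to V(B)$ that takes all but at most $4t$ edges of $H_1\cup Q$ to edges. So the edges of $H$ not taken to edges lie in the union of $F_2$ and at most $5t$ further edges. For large $t$, they form a $(\frac12,11)$-local graph with at most $td/2\leq t\ln t$ edges. Lemma~\ref{transfer}, with $k^{1+\eps}$ in place of $k$, now gives
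\[
f(H)\leq(\lambda+\eps)\,t\sqrt{(1+\eps)\ln k}\leq(\lambda+2\eps)\,t\sqrt{\ln k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regular}]
The lower bound is trivial if $k\leq d^{\eps^2}$, so assume that $k=d/\ln t>d^{\eps^2}$. Choose $x>0$ with $\lambda=(1-e^{-x})/\sqrt x$, and let
\[
\delta:=\eps/3,\qquad\ell:=(1-\delta)\sqrt{(\ln k)/x},\qquad n:=\lfloor(1-\delta)\ell t\rfloor.
\]
Let $G$ be the binomial random graph with $n$ vertices and edge probability $1-e^{-x}$. With probability greater than $\frac12$, its average degree is at least
\[
(1-\delta)^3\lambda t\sqrt{\ln k}\geq\lambda t\sqrt{\ln k}-\eps t\sqrt{\ln d}.
\]

Fix pairwise disjoint subsets $(X_v:v\in V(H))$ of $V(G)$. Since $H$ is regular, the average of $\frac12(|X_u|+|X_v|)$ over the edges $uv$ of $H$ is at most $n/t\leq(1-\delta)\ell$. So at least $\delta td/2$ edges satisfy $|X_u||X_v|\leq\ell^2$. Each of these edges independently fails to be realised with probability at least $e^{-x\ell^2}\geq k^{\delta-1}$. There are at most $(t+1)^n$ choices for the sets. Hence $H$ is a minor of $G$ with probability at most
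\[
(t+1)^n\exp\big(-\tfrac12\delta td\,k^{\delta-1}\big)\leq\exp\Big(\big(2\ell-\tfrac12\delta k^\delta\big)\,t\ln t\Big),
\]
which is less than $\frac12$ for large $d$. This proves the lower bound.

Now suppose that $H$ is $(\alpha,K)$-local. Let $\eps_1:=\eps^2/9$ and $k_1:=\max\{k,d^{\eps_1}\}\leq d$. Let $B$ be any graph with at least $t$ vertices and density at least $1-1/k_1$. Under a uniformly random injection $V(H)\to V(B)$, the expected number of edges not taken to edges is at most $td/(2k_1)\leq t\ln t$. Every spanning subgraph of $H$ is $(\alpha,K)$-local. By Lemma~\ref{transfer},
\[
f(H)\leq(\lambda+\eps_1)\,t\sqrt{\ln k_1}\leq\lambda\,t\sqrt{\ln k}+\eps\,t\sqrt{\ln d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{minimum}]
The lower bound is in Theorem~\ref{regular}. If $d>\sqrt t$, then $\ln k=(1-o(1))\ln d$, and the upper bound follows from Theorem~\ref{TW}. If $d\leq\sqrt t$, take a disjoint union of copies of $K_{d+1}$ and one $d$-regular graph with between $d+1$ and $2d+1$ vertices, with $t$ vertices in total. This graph is $(\frac13,1)$-local for large $d$, so Theorem~\ref{regular} applies.
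\end{proof}

Theorem~\ref{main} does not determine the least value of $f(H)$ among graphs with non-trivial eigenvalues $O(\sqrt d)$. The construction above cannot go further: by Hoffman's bound such graphs have chromatic number $\Omega(\sqrt d)$, so they have no homomorphism to a much smaller complete graph. Is there a sequence of $d$-regular graphs with $d\to\infty$, non-trivial eigenvalues $O(\sqrt d)$ and $f(H)=o(t\sqrt{\ln d})$?

\end{document}
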